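# TWO-SIDED BOUNDS ON THE HYPERFINE SPLITTING OF BARYONS WITH TWO HEAVY QUARKS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the first-order hyperfine splitting of a doubly heavy baryon, computed with the exact ground state of the non-relativistic three-quark problem, lies between two quark–diquark expressions. The lower one uses a Gaussian diquark form factor, and the upper one is an explicit finite-size reduction of the point-diquark value. Both need only two-body wave functions and hold at all quark masses for a wide class of potentials. For the Cornell potential with a contact spin force, the heavy quark–diquark symmetry relation becomes a strict inequality: the baryon splitting is less than 3/4 of the meson splitting, for all couplings, whenever the heavy-to-light mass ratio is at least 4.66.

## I. Introduction

Seen from far away, two heavy quarks in a color antitriplet act like one heavy antiquark. Savage and Wise [1] used this to relate the spin splittings of doubly heavy baryons and heavy–light mesons. With the coefficient as corrected in ref. [2], the relation for infinitely heavy quarks is

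$$\Delta_{\rm bar}=\tfrac34\,\Delta_{\rm mes},\tag{1}$$

where $\Delta_{\rm bar}=M(3/2^+)-M(1/2^+)$ and $\Delta_{\rm mes}=M(1^-)-M(0^-)$. The spin-1/2 states $\Xi_{cc}^{++}$, $\Xi_{cc}^{+}$ and $\Omega_{cc}^+$ have now been observed [3], so the accuracy of eq. (1) matters for the search for their partners.

A real diquark has a size. Tong et al. [4] described it by form factors at the diquark–gluon vertex. They obtained splittings of 25–44 MeV for $ccq$ and 8–15 MeV for $bbq$, depending on the operator ordering and on the Lorentz structure of confinement. Form factors and folded potentials have since been refined [5–8] and tested against numerical three-body solutions [6,7,9]. The recent comparison of Yang and Wu [7] omits spin forces, while the folded model of Yu and Guo [8] gives splittings below the lattice values [10]. Corrections to eq. (1) have also been estimated in effective field theory [11].

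None of these calculations bounds the error of the diquark approximation to the splitting. Even the sign of the correction to eq. (1) is not obvious. The diquark is heavier than the antiquark, which increases the wave function at short distance. Its size decreases it, as in the Zemach effect in atoms [12]. The closest exact results known to us come from the generalized Schwinger rule, which gives upper limits on contact densities in symmetric baryons [13].

In this work we bound the exact three-body matrix element on both sides by quark–diquark expressions. We then show that the size effect outweighs the mass effect for every Cornell potential, once the heavy quarks are heavy enough.

Our tool is Holley's inequality [14], applied to a path integral written as a mixture of Gaussians. This combination is known from random surfaces and the polaron, in the work of Buchholz, Sellke, and Bazaes et al. [15]. What we add are the comparisons of a three-body ground state with two-body problems that retain the diquark size. The radial estimates use standard two-body techniques [16].

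In Sec. II we define the model and state the bounds. Sec. III contains the proofs, Sec. IV evaluates the bounds, and Sec. V discusses their scope.

## II. Formulation

**(a) The Hamiltonian.**

Let the heavy masses be $M_1,M_2$ and the light mass $m$. Let $\mathbf r$ be the separation of the heavy quarks and $\mathbf R$ the position of the light quark relative to their center of mass. The heavy–light separations are

$$\mathbf x_1=\mathbf R-\lambda_1\mathbf r,\qquad \mathbf x_2=\mathbf R+\lambda_2\mathbf r,\qquad \lambda_1=1-\lambda_2=\frac{M_2}{M_1+M_2}.$$

If $v$ is the quark–antiquark potential and $w$ the heavy–heavy potential, the Hamiltonian is

$$H=\frac{\mathbf p_r^2}{2\mu_d}+w(r)+\frac{\mathbf p_R^2}{2\mu_0}+\tfrac12v(x_1)+\tfrac12v(x_2),\tag{2}$$

with $\mu_d=M_1M_2/(M_1+M_2)$ and $\mu_0=m(M_1+M_2)/(M_1+M_2+m)$.

We assume that $v$ and $w$ tend to infinity at large distance, and that each has the form

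$$\text{const}+\int_0^\infty\big(e^{-\kappa/2}-e^{-\kappa r^2/2}\big)\,\nu(\kappa)\,d\kappa,\qquad 0\le\nu(\kappa)\le \text{const}\,(\kappa^{-1/2}+\kappa^{-3/2}).\tag{3}$$

The Cornell potential $-A/r+\sigma r$ has $\nu=(A\kappa^{-1/2}+\sigma\kappa^{-3/2})/\sqrt{2\pi}$. The logarithm and the powers $r^p$ with $0<p\le1$ also belong to this class, and attractive Yukawa terms may be added. The ground state of $H$ is unique, positive and rotation invariant.

**(b) The spin-dependent part.**

The spin force is $Kf(\mathbf x)\,\mathbf S_Q\cdot\mathbf S_q/(mM)$ in a meson, and half of this for each heavy–light pair in a baryon. We treat it to first order.

Write $\gamma_u(\mathbf x)=(2\pi u)^{-3/2}e^{-x^2/2u}$ and $\gamma_0=\delta^3$. We allow $f$ to be any average of the $\gamma_u$, $u\ge0$. This includes the contact term and its Gaussian and Yukawa smearings.

Define $C_i=\langle f(\mathbf x_i)\rangle$ in the ground state of $H$. For identical heavy quarks, $C_1=C_2$ and the pair has spin 1. The operator $(\mathbf S_1+\mathbf S_2)\cdot\mathbf S_q$ equals $1/2$ for $J=3/2$ and $-1$ for $J=1/2$. Hence

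$$\frac{\Delta_{\rm bar}}{\Delta_{\rm mes}}=\frac34\,\frac{C_1}{C_{\rm mes}},\tag{4}$$

where $C_{\rm mes}=\langle f\rangle$ in the meson with reduced mass $\mu=mM/(m+M)$.

**(c) The two-body problems.**

We use four normalized ground states:

- $\phi$, with mass $\mu_0$ and potential $v$. This is the point-diquark model.
- $\phi_s$, with mass $\mu_0$ and potential $v*\gamma_s$. This is the model with form factor $e^{-s\mathbf k^2/2}$.
- $\chi_d$, with mass $\mu_d$ and potential $w$. This is the free diquark, and we write $\rho^2=\langle r^2\rangle_{\chi_d}$.
- $\chi$, with mass $\mu_1=M_1(M_2+m)/(M_1+M_2+m)$ and potential $w+v/2$. Here the light quark is attached to quark 2.

With $\eta=|\lambda_1-\lambda_2|$, put

$$s_0=\frac{1+(1+2\eta)^2}{12}\,\rho^2 .\tag{5}$$

For equal masses $s_0=\rho^2/6$. The form factor of the free diquark is then $1-\rho^2\mathbf k^2/24+\dots$, so $s=s_0$ corresponds to twice its mean square radius.

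**(d) The bounds.**

**Theorem 1.** *Let $F=f*\phi^2$. For all masses, all potentials (3) and all $s\ge s_0$,*

$$\int\phi_s^2\,(f*\gamma_s)\,d^3x\;\le\;\frac{C_1+C_2}{2}\;\le\;\frac12\Big[F(0)+\int\chi^2(r)\,F\big(\mathbf r/\sqrt2\big)\,d^3r\Big].\tag{6}$$

*Moreover, each $C_i$ is at most the point-diquark value $F(0)$.*

**Theorem 2.** *Let $v=2w=-A/r+\sigma r$ with $A\ge0$ and $\sigma>0$. Let $f=\delta^3$ and $M_1=M_2=M\ge m$. Put*

$$t=\frac m{M+m},\qquad \theta=\min\Big\{\sqrt2\,t,\ \tfrac12(2t)^{2/3}\Big\},\qquad b=2\mu_0A\,\langle r\rangle_\phi .$$

*Then $0\le b\le3$ and*

$$\frac{\Delta_{\rm bar}}{\Delta_{\rm mes}}\le\frac34\,U(t,b),\qquad U(t,b)=\frac{1+(1+\theta)^{-(3+b)/2}}{2\,(1-t/2)^{1+2b/3}} .\tag{7}$$

*In particular, for all $A$ and $\sigma$,*

$$\Delta_{\rm bar}<\tfrac34\,\Delta_{\rm mes}\qquad\text{if}\quad M\ge(4\sqrt2-1)\,m\approx4.66\,m .\tag{8}$$

*The constant $3/4$ is optimal, since both sides of (6) give this ratio as $M\to\infty$.*

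## III. The comparison method

**(a) Time slicing.**

First let $v=-\sum_\alpha\nu_\alpha e^{-\kappa_\alpha r^2/2}$ be a finite sum with $\nu_\alpha>0$, and similarly for $w$. Add $\omega(R^2+r^2)$ to $H$, and take $f=\gamma_u$ with $u>0$. These restrictions are removed in (e).

Give a periodic path with $N$ slices of length $\tau$ the weight

$$\exp\Big\{-\sum_j\Big[\frac{\mu_0|\mathbf R_{j+1}-\mathbf R_j|^2+\mu_d|\mathbf r_{j+1}-\mathbf r_j|^2}{2\tau}+\tau\omega(R_j^2+r_j^2)\Big]\Big\}$$

$$\times\prod_a\Big[1+\frac{p_a}2\sum_{i=1,2}e^{-\kappa_ax_{i,j(a)}^2/2}\Big]\prod_{a'}\Big[1+p_{a'}e^{-\kappa_{a'}r_{j(a')}^2/2}\Big].\tag{9}$$

Here $a=(j,\alpha)$ labels one well of $v$ on one slice, and $p_a=\tau\nu_\alpha$. The index $a'$ does the same for $w$.

Expanding the products introduces random labels. Each well is off or on, $n_a,n_{a'}\in\{0,1\}$, and a well $a$ that is on chooses a quark $i_a\in\{1,2\}$. Given all labels, the path is a centered Gaussian with three independent, identically distributed Cartesian components. All variances below refer to one component, and $E$ denotes expectation.

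For a strictly positive probability on configurations $n$, define the *odds* $O_a(n)$ as the probability of $n_a=1$ divided by that of $n_a=0$, with the other entries fixed. We use the following form of Holley's inequality [14].

> If two such probabilities satisfy $O_a(n)\le\bar O_a(\bar n)$ for all $a$ and all $n\le\bar n$, then $E\,\Phi\le\bar E\,\Phi$ for every increasing function $\Phi$ of the configuration.

We also need that a Gaussian vector with mean $\boldsymbol\xi$ and variance $G$ satisfies

$$E\,e^{-\kappa X^2/2}=(1+\kappa G)^{-3/2}\,e^{-\kappa\xi^2/[2(1+\kappa G)]}.\tag{10}$$

**(b) Displaced wells.**

A sliced two-body problem has a weight

$$\exp\Big(-\tfrac12\sum_{j,k}\mathcal Q_{jk}\,\mathbf X_j\cdot\mathbf X_k\Big)\prod_a\big[1+p_ae^{-\kappa_aX_{j(a)}^2/2}\big],\qquad\mathcal Q>0.\tag{11}$$

Given $n$, its covariance $\Gamma(n)$ is the inverse of the matrix obtained by adding each $n_a\kappa_a$ to the diagonal entry $j(a)$ of $\mathcal Q$. The variance $G_j(n)=\Gamma_{jj}(n)$ therefore decreases when any $n_a\kappa_a$ increases. By (10), the odds are

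$$O_a(n)=p_a\,[1+\kappa_aG_{j(a)}(n)]^{-3/2},\tag{12}$$

with $G$ evaluated at $n_a=0$.

**Lemma 1.** *In (11), displace the center of the first factor. Replace each well by an average of displaced copies of itself, and decrease the $p_a$. None of these changes increases $E\,\Phi(G_j(n))$ for a decreasing function $\Phi$.*

*Proof.* Given $n$ and the chosen copies, $\mathbf X_j$ is still Gaussian with variance $G_j(n)$. Only its mean has changed. By (10), the new odds at $n$ are at most (12). In turn, (12) at $n$ is at most (12) at any $\bar n\ge n$. Since $\Phi(G_j(n))$ increases with $n$, Holley's inequality applies. ∎

**(c) The upper bound.**

Fix the whole path of $\mathbf r$. The path of $\mathbf R$ then obeys a displaced version of the sliced problem for $\phi$, with wells centered at $\lambda_1\mathbf r_j$ or $-\lambda_2\mathbf r_j$.

Given the labels, $\mathbf x_1$ and $\mathbf x_2$ on slice 0 have the same variance $G_0(n)$. Their means satisfy $\boldsymbol\xi_2-\boldsymbol\xi_1=\mathbf r_0$. The conditional expectation of $f(\mathbf x_i)$ is $\gamma_W(\boldsymbol\xi_i)$, where $W=G_0(n)+u$.

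Now $\xi_1^2+\xi_2^2\ge r_0^2/2$, and $e^{-\alpha}+e^{-\beta}\le1+e^{-\alpha-\beta}$ for $\alpha,\beta\ge0$. Therefore

$$\gamma_W(\boldsymbol\xi_1)+\gamma_W(\boldsymbol\xi_2)\le\gamma_W(0)+\gamma_W(\mathbf r_0/\sqrt2)=(2\pi W)^{-3/2}\big(1+e^{-r_0^2/4W}\big).$$

The right side decreases with $W$, because $\alpha e^{-\alpha}<3/2$. In the undisplaced problem, $E\,\gamma_W(\mathbf x)=F(\mathbf x)$. Lemma 1 thus gives

$$E\big[f(\mathbf x_1)+f(\mathbf x_2)\,\big|\,\text{path of }\mathbf r\big]\le F(0)+F(\mathbf r_0/\sqrt2).\tag{13}$$

Using $\gamma_W(\boldsymbol\xi_i)\le\gamma_W(0)$ instead gives $C_i\le F(0)$.

To average (13) over $\mathbf r_0$, fix the path of $\mathbf x_2$ instead of that of $\mathbf r$. Then $\mathbf R=\mathbf x_2-\lambda_2\mathbf r$ and $\mathbf x_1=\mathbf x_2-\mathbf r$. The first factor of (9) becomes a displaced Gaussian in $\mathbf r$ with mass $\mu_d+\lambda_2^2\mu_0=\mu_1$. Each factor $a$ becomes a constant times

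$$1+p_a'\,e^{-\kappa_a|\mathbf r_{j(a)}-\mathbf x_{2,j(a)}|^2/2},\qquad p'_a\le p_a/2 .$$

This is a displaced version of the sliced problem for $\chi$. By (10) and Lemma 1, $E\,e^{-\kappa r_0^2/2}$ is at most its value in that problem, for every $\kappa\ge0$. Since $F(\mathbf r/\sqrt2)$ is a positive combination of such Gaussians, the upper bound in (6) follows.

**(d) The lower bound.**

In this subsection $n$ denotes only the labels $n_a$ of the heavy–light wells. The quantities $G_j(n)$ and $\Gamma(n)$ refer to the problem for $\phi$, and $\rho$ to the sliced free diquark.

**Lemma 2.** *For every $n$ and $j$,*

$$E\big[\tfrac12(x_{1,j}^2+x_{2,j}^2)\,\big|\,n\big]\le3\,[G_j(n)+s_0].\tag{14}$$

*Proof.* It suffices to prove this with the choices $i_a$ also fixed. All expectations in this proof are conditional on $n$ and the $i_a$.

Integrating out $\mathbf R$ leaves the free diquark problem with a non-negative quadratic form added to its matrix $\mathcal Q$. This lowers the variances at every configuration of the $n_{a'}$. By (12), the odds of these labels dominate those of the free diquark in the sense required by Holley's inequality. The free variances decrease with the labels, so

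$$E\,r_k^2\le\rho^2\qquad\text{on every slice }k.\tag{15}$$

Now fix the path of $\mathbf r$ as well. Then $\mathbf R_j$ has variance $G_j(n)$ and mean

$$\boldsymbol\xi=\sum_ah_a\mathbf z_a,\qquad h_a=n_a\kappa_a\Gamma_{j,j(a)}(n),$$

where $\mathbf z_a$ is $\lambda_1\mathbf r_{j(a)}$ or $-\lambda_2\mathbf r_{j(a)}$.

The matrix $\Gamma^{-1}$ is positive definite with non-positive off-diagonal entries, so $\Gamma$ has non-negative entries. The sum of row $k$ of $\Gamma^{-1}$ is at least $\sum_{a:\,j(a)=k}n_a\kappa_a$. Multiplying this inequality by $\Gamma_{jk}$ and summing over $k$ gives $\sum_ah_a\le1$, with $h_a\ge0$.

The $h_a$ do not depend on $\mathbf r$. Hence (15) and the triangle inequality give $(E\,\xi^2)^{1/2}\le\frac12(1+\eta)\rho$. Finally,

$$\tfrac12\big(|\boldsymbol\xi-\lambda_1\mathbf r_j|^2+|\boldsymbol\xi+\lambda_2\mathbf r_j|^2\big)=\big|\boldsymbol\xi-\tfrac12(\lambda_1-\lambda_2)\mathbf r_j\big|^2+\tfrac14r_j^2 .$$

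The expectation of this is at most $[(\frac12+\eta)^2+\frac14]\rho^2=3s_0$. ∎

Given all labels, each $\mathbf x_{i,j}$ is a centered Gaussian. The expression $(1+\kappa G)^{-3/2}$ is convex and decreasing in its variance $G$. Jensen's inequality and Lemma 2 therefore give, for $\kappa\ge0$ and $s\ge s_0$,

$$E\Big[\tfrac12\sum_ie^{-\kappa x_{i,j}^2/2}\,\Big|\,n\Big]\ge\big[1+\kappa\,(G_j(n)+s)\big]^{-3/2}.\tag{16}$$

For $\kappa=\kappa_a$, $j=j(a)$ and $n_a=0$, the left side multiplied by $p_a$ is exactly the odds of $n_a$ in the baryon.

Next consider the problem for $\phi_s$. Convolution with $\gamma_s$ changes each well by

$$p_a\to p_a(1+\kappa_as)^{-3/2},\qquad\kappa_a\to\frac{\kappa_a}{1+\kappa_as}.$$

Its variances therefore satisfy $\tilde G_j(n)\ge G_j(n)$. By (12), its odds are

$$p_a\big[1+\kappa_a(\tilde G_{j(a)}(n)+s)\big]^{-3/2}.$$

By (16), these are at most the baryon odds at any $\bar n\ge n$.

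Apply (16) once more with $\kappa=1/u$, and then use Holley's inequality:

$$\frac{C_1+C_2}2\ge E\,\big[2\pi(\tilde G_0(n)+s+u)\big]^{-3/2}\ge E_{\phi_s}\big[2\pi(\tilde G_0(n)+s+u)\big]^{-3/2}.$$

The last expression is $\int\phi_s^2\,(f*\gamma_s)$, which is the lower bound in (6).

**(e) Removal of the cutoffs.**

We hold $s$ fixed and strictly above the final value of $s_0$, and take the following limits. They use standard facts about Schrödinger operators [17].

1. Let $\tau\to0$ at fixed $N\tau$, and then $N\tau\to\infty$. The wells are bounded and smooth, and $\omega>0$. By the Feynman–Kac formula, slice expectations of bounded continuous functions and of $r^2$ tend to ground-state expectations.

2. Approximate (3) by cutting off small and large $\kappa$ and discretizing the rest. Up to constants, the large-$\kappa$ error tends to zero in $L^2(\mathbb R^3)$, the small-$\kappa$ error is $o(1)(1+r^2)$, and the discretization error tends to zero uniformly. The same holds after convolution with $\gamma_s$. These errors vanish relative to the oscillator's quadratic form, so the ground states and $\rho^2$ converge.

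3. Let $\omega\downarrow0$. The quadratic forms decrease to the original ones, and the isolated ground states converge in norm. The free diquark energy is concave in $\omega$, so $\rho^2$ never exceeds its value at $\omega=0$.

We may now let $s\downarrow s_0$. The case $u=0$ follows by letting $u\to0$, because the ground states are continuous and decay exponentially. Averaging over $u$ gives every allowed $f$. This proves Theorem 1. ∎

The construction also shows that each two-body density is an average of centered Gaussians $\gamma_G$, since this property survives weak limits. We use this in Sec. IV.

**(f) The Cornell potential.**

For a ground state $\psi$ of mass $\bar\mu$, write $-\psi'/\psi=c+y(r)$, with $c=\bar\mu A$, and put $g=2\bar\mu\sigma$. The Schrödinger equation becomes

$$y'+2y/r=2cy+y^2-gr+\text{const},\qquad y(0)=0.\tag{17}$$

We use two elementary facts.

(α) Suppose a function vanishes at $0$ and $\infty$, and its derivative is a positive function times a strictly decreasing one. Then the function is positive.

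(β) If two radial densities are proportional to $e^{-S}$ and $e^{-\tilde S}$ with $S'\le\tilde S'$, the first gives the larger mean to every increasing function of $r$.

**Lemma 3.** *The function $y$ is positive and increasing, and $y/r$ is decreasing. At fixed $g$ and $r$, $y$ decreases with $c$.*

*Proof.* Eq. (17) gives

$$(r^2e^{-cr}\psi y)'=r^2e^{-cr}\psi\,(\text{const}-gr),$$

so $y>0$ by (α).

Put $D=ry'-y$, so that $D(0)=0$ and $D'=ry''$. Differentiating (17) twice gives

$$(r^2\psi^2y'')'=r^2\psi^2\,(2y'^2+4D/r^3).$$

Suppose $D(r_0)\ge0$ for some $r_0>0$. At a positive maximum point of $D$ on $[0,r_0]$ we have $D\ge0$ and $y''\ge0$. The right side above is strictly positive wherever $D\ge0$, so both inequalities persist at all larger $r$. Then $y$ grows at least linearly, and (17) gives $y'\ge y^2/2$ for large $r$. This makes $y$ diverge at a finite radius, contradicting $\psi>0$. Hence $D<0$, and $y/r$ decreases.

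Differentiating (17) once gives $(r^2\psi^2y')'=r^2\psi^2(2y/r^2-g)$, so $y'>0$ by (α).

Finally, for $c_1<c_2$ put $I=r^2\exp[-\int_0^r(2c_1+y_1+y_2)]$. Then

$$[I(y_1-y_2)]'=I\,[\text{const}-2(c_2-c_1)y_2],$$

and (α) gives $y_1>y_2$. ∎

Applying (α) to the Wronskian $r^2(\psi_1'\psi_2-\psi_1\psi_2')$ shows likewise that $c+y$ increases with $A$. By (β), $\langle r\rangle$ and $\langle r^2\rangle$ are largest at $A=0$.

*Proof of Theorem 2.* Let $c,g,y$ now refer to $\phi$, and put

$$T(r)=2\int_0^ry,\qquad S_k(r)=2kcr+T(k^{1/3}r).$$

Then $\phi^2=\phi(0)^2e^{-S_1}$. Lemma 3 shows that $T'$ increases, that $rT'\le2T$, and that $T(\lambda r)\ge\lambda^2T(r)$ for $\lambda\le1$. Integration by parts gives $\langle rS_1'\rangle_\phi=3$, so $0\le b\le3$.

By scaling, the solution of (17) for mass $k\mu_0$ is $k^{1/3}y(k^{1/3}r)$, with $c$ replaced by $k^{2/3}c$ inside $y$. Lemma 3 then gives, for the corresponding ground state $\psi_k$,

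$$-(\ln\psi_k^2)'\le S_k'\quad(k\ge1),\qquad-(\ln\psi_k^2)'\ge S_k'\quad(k\le1).\tag{18}$$

*The mass effect.* The meson has $k=1-t/2$. Put $Z(\beta)=\int e^{-2\beta cr-T(r)}d^3r$. Then $Z(1)=\phi(0)^{-2}$, and (18) gives $1/C_{\rm mes}\le k^{-1}Z(k^{2/3})$.

The quantity $-\beta Z'/Z$ is the mean of $2cr$ with weight $e^{-2cr-T(r/\beta)}$. For $\beta\le1$ it is at most $b$, by (β). Thus $Z(\beta)\le\beta^{-b}Z(1)$, and

$$\phi(0)^2/C_{\rm mes}\le(1-t/2)^{-1-2b/3}.\tag{19}$$

*The size effect.* The state $\chi$ has $k=1/(2t)\ge1$. We have

$$S_1(r/\sqrt2)\ge\frac{2kcr}{\sqrt2\,k}+\frac{T(k^{1/3}r)}{2k^{2/3}}\ge\theta S_k(r).$$

Put $Y(\beta)=\int e^{-\beta S_k}d^3r$. By (18) and (β),

$$\phi(0)^{-2}\int\chi^2(r)\,\phi^2(r/\sqrt2)\,d^3r\le\frac{Y(1+\theta)}{Y(1)} .$$

With the weight $e^{-\beta S_k}$, we have $\beta\langle rS_k'\rangle=3$, and also $rS_k'\le2S_k-2kcr$. Therefore

$$-\beta Y'/Y=\beta\langle S_k\rangle\ge\tfrac12\big(3+\langle2\beta kcr\rangle\big).$$

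In the variable $r'=\beta kr$, the weight is $\exp[-2cr'-\beta T(k^{-2/3}r'/\beta)]$. For $\beta\ge1$ the derivative of the second term in the exponent has magnitude $k^{-2/3}T'(k^{-2/3}r'/\beta)\le T'(r')$. So (β) gives $\langle2\beta kcr\rangle\ge b$, and hence

$$Y(1+\theta)/Y(1)\le(1+\theta)^{-(3+b)/2}.\tag{20}$$

Eqs. (4), (6), (19) and (20) give (7).

The mass condition in (8) is $t\le2^{-5/2}$, and in this range $\theta=\sqrt2\,t$. There $U$ is convex in $b$ and in $t$ separately, being a sum of two log-convex functions of each. We have $U(0,b)=1$, while

$$U(2^{-5/2},0)<0.941,\qquad U(2^{-5/2},3)=\frac{0.756}{0.75758\ldots}<0.998 .$$

Convexity gives $U<1$ throughout the range, which proves (8).

As $M\to\infty$, $\rho^2$ is at most its value at $A=0$, which is proportional to $M^{-2/3}$. Thus $s_0\to0$, and $v*\gamma_{s_0}-v\to0$ in $L^2+L^\infty$. Also $\mu,\mu_0\to m$. The states $\phi$, $\phi_{s_0}$ and the meson state therefore converge uniformly to the same limit. The left side of (6), $F(0)$ and $C_{\rm mes}$ all have the same limit, and the ratio tends to $3/4$. ∎

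## IV. The numerical results

We evaluate the bounds in the setting of Theorem 2. Every entry follows by hand from the closed inequalities below, with the bounds rounded in the safe direction.

For the upper bound, the Airy solution at $A=0$ gives $\langle r\rangle_\phi\le1.559\,(2\mu_0\sigma)^{-1/3}$, which limits $b$. By convexity, $U$ need only be checked at this limit and at $b=0$.

The lower bound needs three estimates.

*The diquark size.* The state $\chi_d$ is the ground state of mass $M/4$ in the potential $v$. Call its energy $\epsilon$. The hypervirial theorem [16] gives $5\sigma\rho^2=4\epsilon\langle r\rangle+3A$. An average of Gaussians obeys $\langle r\rangle\le\sqrt{8/(3\pi)}\,\rho$, and a Gaussian trial state gives

$$\epsilon\le\frac3{2MG}+\sigma\sqrt{\frac{8G}\pi}-A\sqrt{\frac2{\pi G}}\qquad(G>0).$$

Together these bound $\rho$, and hence $s_0$.

*The meson.* Schwinger's rule reads $C_{\rm mes}=(\mu/2\pi)(\sigma+A\langle r^{-2}\rangle)$. For an average of Gaussians, $\langle r^{-2}\rangle=E\,G^{-1}\le2\pi C_{\rm mes}^{2/3}$. Therefore

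$$C_{\rm mes}\le\mu\sigma/2\pi+\mu A\,C_{\rm mes}^{2/3}.\tag{21}$$

*The folded problem.* Write $\phi_s^2=E\,\gamma_G$ and $W=G+s$, and put

$$L(W)=\int\gamma_W\nabla^2v=\sqrt{2/\pi}\,\big(AW^{-3/2}+2\sigma W^{-1/2}\big).$$

The virial theorem gives $\langle p^2\rangle/\mu_0=E[(W-s)L(W)]$. Let $h$ be the folded Hamiltonian minus its ground-state energy. The Cauchy–Schwarz inequality for the form of $h$, applied to $\mathbf x\phi_s$ and $\nabla\phi_s$, gives $\langle p^2\rangle^2\le\frac34\mu_0E\,L(W)$.

Define $\bar W$ by $\bar W^{-3/2}=E\,W^{-3/2}$, so that (6) reads $C_1\ge(2\pi\bar W)^{-3/2}$. By Jensen's inequality, $q=E\,W^{-1/2}\le\bar W^{-1/2}$ and $E\,W^{1/2}\ge1/q$. Hence $E\,L(W)\le L(\bar W)$, and

$$E[(W-s)L(W)]\ge\sqrt{2/\pi}\,\big[2\sigma/q+(A-2\sigma s)q-As\bar W^{-3/2}\big].$$

If $2\sigma\bar W\ge A$, the bracket decreases on $q\le\bar W^{-1/2}$. The right side is then at least $(\bar W-s)L(\bar W)$, so that $(\bar W-s)^2L(\bar W)\le3/(4\mu_0)$. The left side of this last inequality increases with $\bar W$. Consequently

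$$C_1\ge(2\pi W_*)^{-3/2}\tag{22}$$

for any $W_*>s$ with $2\sigma W_*\ge A$ and $(W_*-s)^2L(W_*)\ge3/(4\mu_0)$.

We take the rounded central parameters of the AL1 model [9]:

$$A=0.507,\quad\sigma=0.165\ {\rm GeV}^2,\quad(m_q,m_s,m_c,m_b)=(0.315,\,0.577,\,1.836,\,5.227)\ {\rm GeV}.$$

The trial values $G=2.4$ and $0.85\ {\rm GeV}^{-2}$ give $\epsilon\le0.488$ and $0.142$ GeV for $cc$ and $bb$. It follows that $\rho^2\le8.02$ and $2.93\ {\rm GeV}^{-2}$.

**Table 1.**

| type | $b\le$ | $s$ | $W_*$ | $C_{\rm mes}^{1/3}\le$ | $C_1/C_{\rm mes}\ge$ | $C_1/C_{\rm mes}\le$ |
|---|---|---|---|---|---|---|
| $ccq$ | 1.01 | 1.34 | 5.62 | 0.250 | 0.304 | 0.958 |
| $ccs$ | 1.44 | 1.34 | 4.30 | 0.330 | 0.198 | 0.997 |
| $bbq$ | 1.04 | 0.49 | 4.25 | 0.264 | 0.393 | 0.975 |
| $bbs$ | 1.53 | 0.49 | 2.91 | 0.366 | 0.260 | 0.966 |

In Table 1, $s$ and $W_*$ are in ${\rm GeV}^{-2}$ and $C_{\rm mes}^{1/3}$ is in GeV. The $ccs$ masses do not satisfy the condition in (8), but (7) still gives a ratio below 1.

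**Table 2.**

| type | $\Delta_{\rm mes}$ [18] | lower bound | upper bound | ref. [4] | lattice [10] |
|---|---|---|---|---|---|
| $ccq$ | 141 | 32 | 102 | 25–44 | 83(9) |
| $ccs$ | 144 | 21 | 108 | 23–46 | 84(5) |
| $bbq$ | 45.2 | 13 | 33.1 | 8–15 | 35(8) |
| $bbs$ | 49 | 9 | 35.6 | 8–15 | 36(6) |

In Table 2 the unit is MeV. The strength $K$ has been eliminated through eq. (4) and the measured meson splittings. With the LHCb masses [3], the upper bounds give

$$M(\Xi_{cc}^{*++})<3724\ {\rm MeV},\qquad M(\Omega_{cc}^{*+})<3834\ {\rm MeV},$$

up to the experimental errors.

## V. Conclusion and discussion

Theorem 1 turns the quark–diquark approximation to the hyperfine splitting into a controlled one. A point diquark never underestimates the splitting. For identical heavy quarks, a Gaussian form factor with doubled mean square radius never overestimates it. For $bcq$, the theorem bounds the two heavy–light couplings separately, because each $C_i$ lies between $F(0)$ and twice the left side of (6) minus $F(0)$.

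Theorem 2 fixes the sign of the correction to eq. (1). Expanding (7) gives $U\le1-0.56\,t+O(t^2)$ uniformly in $A$ and $\sigma$. In this model the correction is therefore negative and at least of first order in $m/M$.

Five of the six splittings of ref. [4] for $ccq$, and five of the six for $bbq$, lie below our lower bounds. Their Hamiltonian differs from (2), so this is not a contradiction. It shows that such small values cannot come from the diquark size in the three-quark model of Sec. IV, once the spin force is normalized to the mesons. The lattice values are compatible with our bounds within errors, and the central values for bottom lie slightly above the upper ends. A precise result above $\frac34\Delta_{\rm mes}$ for $\Xi_{bb}$ or $\Omega_{bb}$ would exclude the model of Theorem 2 for every choice of $A$ and $\sigma$.

The results have limits. They concern non-relativistic kinetic energies, pair potentials and first order in the spin force, with the same $K$ and $f$ in mesons and baryons. They are not theorems about QCD. They do not cover a Y-shaped string or the momentum-dependent terms of ref. [4], and they do not improve the spin-averaged masses. The intervals in Table 2 are wide, and a numerical three-body solution is more precise for any single potential. The advantage of (6) and (8) is that they are proved and hold for whole families of potentials. We do not know whether (8) extends to all $M\ge m$.
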